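\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
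\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Negative energy for the mass-critical biharmonic NLS]{Negative-Energy Blow-up for the Mass-Critical Biharmonic NLS: the Full Inhomogeneous Range and Failure in the Homogeneous Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study negative-energy $H^2$ solutions of
\[
i\partial_tu=\Delta^2u-|x|^{-b}|u|^{\frac{8-2b}{N}}u,\qquad 0\le b<\min\{4,N\}.
\]
For every $b>0$ in this range, all of them blow up in both time directions, and the lifespan is at most $C/|E|$ with $C$ determined by $N$, $b$ and the mass. The same holds for $b=0$ under any symmetry group with no finite orbit on the unit sphere. Without symmetry the statement is false for $b=0$: in dimensions $N=1,2,4$ we construct Schwartz traveling waves of negative energy. In these dimensions the condition on the group is also necessary. The traveling waves are bound pairs of ground states whose momentum is opposite to their velocity. Their construction uses neither uniqueness nor nondegeneracy of the ground state.
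\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the focusing biharmonic nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
\begin{cases}
i\partial_tu=\Delta^2u-|x|^{-b}|u|^{p}u,\\
u(0)=u_0\in H^2(\R^N),
\end{cases}
\qquad p=\frac{8-2b}{N},\quad 0\le b<\min\{4,N\}.
\end{equation}
With $q=p+2$, its conserved mass and energy are
\[
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\frac12\|\Delta u\|_{L^2}^2-\frac1q\int_{\R^N}|x|^{-b}|u|^q\,dx.
\]
The power is mass-critical: the symmetry $u\mapsto\lambda^{N/2}u(\lambda^4t,\lambda x)$ leaves $M$ unchanged and multiplies $E$ by $\lambda^4$.

Fourth-order dispersion entered the study of self-focusing through the work of Karpman \cite{Karpman}; see also \cite{FIP}. A basic question is whether negative energy forces blow-up in finite time. For the second-order equation, Glassey \cite{Glassey} showed that it does when the variance is finite. For \eqref{eq:nls} with $b=0$ and $N\ge2$, Boulenger and Lenzmann \cite{BL} proved that radial solutions of negative energy blow up in finite or infinite time. For $b>0$, the case $b=2$ was studied by Cho, Ozawa and Wang \cite{COW}. Bai, Majdoub and Saanouni \cite{BMS} then obtained blow-up in finite or infinite time for $0<b<\min\{4,N/2\}$ without symmetry.

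The two results closest to ours both exclude blow-up in infinite time. Nguyen and V.~D.~Dinh \cite{ND} did so for arbitrary data when $0<b<\min\{4,N/2\}$. L.~Dinh \cite{LD} did so for radial data when $b=0$ and $N\ge2$, and asked whether radial symmetry can be dropped \cite[Remark 1.4]{LD}. Together these results suggest that negative energy forces finite-time blow-up for all data and all $0\le b<\min\{4,N\}$. We prove this for every $b>0$ and disprove it for $b=0$.

By Proposition~\ref{prop:local} below, \eqref{eq:nls} has a unique maximal solution $u\in C((-T_-,T_+);H^2)$, whose $H^2$ norm tends to infinity at each finite endpoint. For a subgroup $\Gamma\subset O(N)$, let
\[
k(\Gamma):=\min_{|x|=1}\#(\Gamma x)\in\{1,2,\dots,\infty\}
\]
be the size of its smallest orbit on the sphere. We call $u_0$ \emph{$\Gamma$-equivariant} if $u_0\circ O$ is a constant unimodular multiple of $u_0$ for each $O\in\Gamma$. This includes $\Gamma$-invariant functions.

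\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
For each $N\ge1$ there is $c_N>0$ with the following property. Let $u_0\in H^2(\R^N)$ satisfy $E(u_0)<0$, and assume that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $0<b<\min\{4,N\}$, or
\item $b=0$, $u_0$ is $\Gamma$-equivariant, and $M(u_0)\le c_Nk(\Gamma)$.
\end{enumerate}
Then
\[
T_++T_-\le\frac{C}{|E(u_0)|},
\]
where $C$ depends only on $N$, $b$, $M(u_0)$ and, in case \textup{(ii)}, on $\Gamma$.
\end{theorem}

\begin{remark}[On the hypotheses]
The upper bound on $b$ is the natural one. For $b\ge4$ the power $p$ is not positive, and for $b\ge N$ the energy is not finite on $H^2$. Case (i) enlarges the range of \cite{ND} in every dimension $N\le7$. The power of $|E(u_0)|$ in the lifespan bound is optimal by scaling.

In case (ii) the mass is unrestricted when $k(\Gamma)=\infty$. Besides the radial data of \cite{LD}, this covers planar vortices, data invariant under $O(N_1)\times O(N_2)$ with $N_1,N_2\ge2$, and, for even $N$, data invariant under the circle action $x\mapsto e^{i\theta}x$ on $\mathbb C^{N/2}$.
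\end{remark}

Our main result shows that $b=0$ cannot be added to case (i). Call a function \emph{axial} if it is invariant under all orthogonal maps that fix $e_1$. Let $m_*$ be the common mass of the ground states of $\Delta^2Q+Q=|Q|^{8/N}Q$.

\begin{theorem}[Traveling waves of negative energy]\label{thm:wave}
Let $b=0$ and $N\in\{1,2,4\}$. For every $m>2m_*$ there are $v>0$ and an axial Schwartz function $W$ such that
\[
u(t,x)=e^{it}W(x-vte_1)
\]
solves \eqref{eq:nls} for all $t\in\R$, with $E(W)<0$ and $M(W)<m$.
\end{theorem}

Thus negative energy implies neither blow-up nor growth of the $H^2$ norm, even for data of finite variance. Superposing these waves shows that case (ii) is sharp as well.

\begin{theorem}[Symmetric global solutions]\label{thm:multi}
Let $b=0$, $N\in\{1,2,4\}$ and $k(\Gamma)<\infty$. For every $m>2m_*k(\Gamma)$ there is a $\Gamma$-invariant $u_0\in H^2(\R^N)$ with
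\[
E(u_0)<0,\qquad M(u_0)<m,\qquad T_+=\infty,\qquad \sup_{t\ge0}\|u(t)\|_{H^2}<\infty.
\]
\end{theorem}

Theorems~\ref{thm:blowup} and~\ref{thm:multi} immediately give a classification.

\begin{corollary}\label{cor}
Let $N\in\{1,2,4\}$, $0\le b<N$, and let $\Gamma$ be a subgroup of $O(N)$. All $\Gamma$-invariant negative-energy solutions of \eqref{eq:nls} have $T_+<\infty$ if and only if $b>0$ or $k(\Gamma)=\infty$. In the remaining case, the infimum of the masses of those with $T_+=\infty$ lies between $c_Nk(\Gamma)$ and $2m_*k(\Gamma)$.
\end{corollary}

Taking $\Gamma=\{\pm I\}$, we see that the radial theorem of \cite{LD} fails for $N=1$, and that assuming zero momentum does not restore the blow-up criterion.

\begin{remark}[On the dimension]
The dimensions $1,2,4$ are those in which $|u|^{8/N}u$ is a polynomial in $u,\bar u$. We use this directly, and also through the theorem of Lenzmann and Sok \cite{LS} that ground states are then radial. We do not know whether Theorems~\ref{thm:wave} and~\ref{thm:multi} hold in other dimensions.
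\end{remark}

\begin{remark}[Cylindrical symmetry]
For $N=4$, Theorem~\ref{thm:wave} contradicts Theorem 1.2(ii) in the arXiv version of \cite{Gou}, which asserts blow-up in finite or infinite time for axial data of negative energy with $x_1u_0\in L^2$. The virial weight used there contains the term $x_1^2/2$, in our coordinates. The proof ends by appealing to the argument of \cite{BL}, which needs a weight with bounded gradient in order to control the virial by the $H^2$ norm. Along our wave, the virial of \cite{Gou} is affine in $t$ with slope $16E(W)$, by \eqref{eq:pohozaev}, while the $H^2$ norm is constant.
\end{remark}

Let us describe the proofs. For Theorem~\ref{thm:blowup} we use the exponential multiplier and the Riccati argument of \cite{ND0,ND,LD}. We add an interpolation estimate on small balls in place of annuli, whose constant records the largest mass in one ball. Large orbits make this mass small, as in the compactness principle of Lions \cite{Lions}.

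Theorem~\ref{thm:wave} starts from the identity $8E(W)=vP(W)$, where $P$ is the momentum. We therefore need a wave whose momentum and velocity have opposite signs. Galilean invariance excludes this for the second-order equation, but \eqref{eq:nls} has no such symmetry. Two ground states at distance $L$ with relative phase $\theta$ have interaction energy close to $-h(L)\cos\theta$, where $h$ oscillates and decays exponentially. This function has a saddle point wherever $\theta=\pi/2$ and $h(L)=0$. We show that the corresponding stationary pair has nonzero momentum. The saddle point persists for a small velocity of either sign, and we choose the sign opposite to the momentum.

Binding by oscillating tails is a familiar mechanism; see Malomed \cite{Malomed}, and Buffoni and S\'er\'e \cite{BS} for a variational treatment without transversality. Pairs with relative phase $\pi/2$ were found for the complex Ginzburg--Landau equation in \cite{AAS}. Our main difficulty is that the ground states might form a continuum along which the phase of the tail winds, so that the zeros of $h$ could not be followed consistently. Proposition~\ref{prop:phase} rules out this winding.

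Sections~\ref{sec:local}--\ref{sec:blowup} contain the local theory, the interpolation estimates and the proof of Theorem~\ref{thm:blowup}. Section~\ref{sec:ground} studies the tails of ground states, and Section~\ref{sec:reduction} reduces the two-bump problem to finite dimensions. Theorems~\ref{thm:wave} and~\ref{thm:multi} are proved in Sections~\ref{sec:wave} and~\ref{sec:multi}.

\section{Local theory and the localized virial identity}\label{sec:local}

As in \cite{ND,LD}, let $\phi$ be a smooth radial function with $\nabla\phi=xe^{-|x|^4}$, and put
\[
\omega=1-e^{-|x|^4},\qquad
\cV(u)=2\im\int\bar u\,\nabla\phi\cdot\nabla u\,dx,\qquad
\cD(u)=\int\omega|D^2u|^2\,dx,
\]
where $|D^2u|^2=\sum_{j,k}|\partial_{jk}u|^2$. By the commutator computation in \cite[Lemma 3.1]{BL}, the derivative of $\cV$ along the linear flow is
\begin{align*}
\mathcal L(u)={}&8\re\sum_{j,k,l}\int\partial_{jk}\phi\,\partial_{lk}u\,\partial_{lj}\bar u
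-4\re\sum_{j,k}\int\partial_{jk}\Delta\phi\,\partial_ju\,\partial_k\bar u\\
&-2\int\Delta^2\phi\,|\nabla u|^2+\int\Delta^3\phi\,|u|^2.
\end{align*}
The local theory of Liu and Zhang \cite{LZ} requires $b<N/2$. The standard energy method \cite[Chapter 3]{Caz} covers the whole range, and we include the argument because it also justifies the virial identity.

\begin{proposition}[Local theory]\label{prop:local}
Let $0\le b<\min\{4,N\}$ and $u_0\in H^2$. Then \eqref{eq:nls} has a unique maximal solution $u\in C((-T_-,T_+);H^2)$. It conserves $M$ and $E$, and $\|u(t)\|_{H^2}\to\infty$ at each finite endpoint. Moreover,
\begin{equation}\label{eq:virial}
\frac{d}{dt}\cV(u)=\mathcal L(u)-\frac2q\int\bigl(p\Delta\phi+2b(1-\omega)\bigr)|x|^{-b}|u|^q\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Write $|x|^{-b}=K_1+K_2$ with $K_1=|x|^{-b}\mathbf 1_{|x|\le1}$. Let $r_2=q$, and choose a finite $r_1>2+8/(N-b)$, with $r_1<2+8/(N-4)$ if $N\ge5$. This is possible because $b<4$. Both exponents are $H^2$-subcritical and $1-q/r_1>b/N$. H\"older's inequality therefore gives
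\begin{equation}\label{eq:lip}
\bigl\|K_j(|u|^pu-|w|^pw)\bigr\|_{L^{r_j'}}\lesssim(\|u\|_{L^{r_j}}+\|w\|_{L^{r_j}})^p\|u-w\|_{L^{r_j}}.
\end{equation}

\step{Step 1. Uniqueness.}
Define $a_j>2$ by $4/a_j=N/2-N/r_j$. The bound $\|e^{-it\Delta^2}\|_{L^1\to L^\infty}\lesssim|t|^{-N/4}$ of \cite{BKS} implies the Strichartz estimates for the pairs $(a_j,r_j)$; see \cite{KT}. If $u,w\in L^\infty(J;H^2)$ are solutions with the same data on an interval $J$, then
\[
\sum_j\|u-w\|_{L^{a_j}(J;L^{r_j})}\lesssim\sum_j|J|^{1-2/a_j}\|u-w\|_{L^{a_j}(J;L^{r_j})}.
\]
Hence $u=w$ when $J$ is short, and then in general by iteration.

\step{Step 2. Approximate solutions.}
For $z\in\mathbb C$ let
\[
f_n(x,z)=\min\{|x|^{-b}|z|^p,n\}z,\qquad \Lambda_n(x,z)=\int_0^{|z|}f_n(x,s)\,ds.
\]
Choose $u_{0,n}\in H^4$ converging to $u_0$ in $H^2$. Since $f_n$ is globally Lipschitz on $L^2$, the equation $i\partial_tu_n=\Delta^2u_n-f_n(x,u_n)$ has a solution $u_n\in C(\R;H^4)\cap C^1(\R;L^2)$ with these data \cite[Section 4.3]{CH}. It conserves the mass and $\frac12\|\Delta u_n\|_{L^2}^2-\int\Lambda_n(x,u_n)$.

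As long as $u_n$ stays in a fixed ball of $H^2$, \eqref{eq:lip} bounds $\partial_tu_n$ in $H^{-2}$. By interpolation, $u_n$ is then H\"older continuous in time with values in $L^2\cap L^{r_1}\cap L^{r_2}$, uniformly in $n$. So $\int\Lambda_n(x,u_n)$ is uniformly H\"older continuous too. The conservation laws and a continuity argument now bound $u_n$ in $H^2$ on an interval $[-T,T]$, where $T$ depends only on an upper bound for $\|u_0\|_{H^2}$.

\step{Step 3. Passage to the limit.}
Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^2$ for all $|t|\le T$. By local compactness $u$ solves \eqref{eq:nls}. It belongs to $L^\infty H^2\cap W^{1,\infty}H^{-2}$, so it conserves mass. Thus $u_n(t)\to u(t)$ in $L^2$ and in $L^{r_j}$, and $E(u(t))\le E(u_0)$. Restarting the construction at other times and using Step 1, we find that $E(u(t))$ is constant. It follows that $u\in C([-T,T];H^2)$ and that $u_n(t)\to u(t)$ in $H^2$. The blow-up alternative follows from the dependence of $T$ on the data.

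\step{Step 4. The virial identity.}
For $u_n$, integration by parts gives
\[
\frac{d}{dt}\cV(u_n)=\mathcal L(u_n)-2\int\Delta\phi\,\bigl(f_n(x,u_n)\bar u_n-2\Lambda_n(x,u_n)\bigr)+4\int\nabla\phi\cdot(\nabla_x\Lambda_n)(x,u_n).
\]
Because $|\nabla\phi|\le|x|$, the last two integrands are $O(|x|^{-b}|u_n|^q)$. We integrate in time and pass to the limit by dominated convergence. This proves \eqref{eq:virial}, whose right-hand side is continuous in $t$.
\end{proof}

\section{Weighted interpolation on small balls}\label{sec:interpolation}

For $0<\delta\le\frac12$, define
\[
m_\delta(u)=\sup_{x\ne0}\int_{B(x,\delta|x|)}|u|^2.
\]

\begin{proposition}[Weighted estimates]\label{prop:GN}
Let $0\le b<\min\{4,N\}$, $u\in H^2$ and $m=M(u)$. Then
\begin{align}
\int\omega|x|^{-b}|u|^q&\le C_{N,b}\,m_\delta(u)^{p/2}m^{b/4}\bigl(\cD(u)+\delta^{-4}m\bigr)^{1-b/4},\label{eq:GN}\\
\int\omega^{1/2}|\nabla u|^2&\le C_N\,m^{1/2}\bigl(\cD(u)+m\bigr)^{1/2}.\label{eq:grad}
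\end{align}
The constants do not depend on $\delta$.
\end{proposition}

\begin{proof}
Apply the Besicovitch covering theorem on each dyadic annulus. This covers $\R^N\setminus\{0\}$ by balls $B_j=B(x_j,\delta|x_j|)$ whose overlap is bounded in terms of $N$ alone. Set
\[
d_j=\min\{|x_j|^4,1\},\qquad\mu_j=\int_{B_j}|u|^2,\qquad H_j=\int_{B_j}|D^2u|^2+(\delta|x_j|)^{-4}\mu_j.
\]
On $B_j$ we have $|x|\simeq|x_j|$ and $\omega\simeq d_j$. Hence
\[
\sum_j\mu_j\lesssim m,\qquad\sum_jd_jH_j\lesssim\cD(u)+\delta^{-4}m.
\]
Since $Np/8=1-b/4$, the Gagliardo--Nirenberg inequalities on the unit ball give, after scaling,
\[
\int_{B_j}|u|^q\lesssim\mu_j^{p/2+b/4}H_j^{1-b/4},\qquad\int_{B_j}|\nabla u|^2\lesssim\mu_j^{1/2}H_j^{1/2}.
\]
Using $d_j^{b/4}|x_j|^{-b}\le1$, we deduce
\[
\int_{B_j}\omega|x|^{-b}|u|^q\lesssim m_\delta(u)^{p/2}\mu_j^{b/4}(d_jH_j)^{1-b/4},\qquad
\int_{B_j}\omega^{1/2}|\nabla u|^2\lesssim\mu_j^{1/2}(d_jH_j)^{1/2}.
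\]
Sum over $j$ with H\"older's inequality, taking $\delta=\frac12$ in the second estimate.
\end{proof}

\section{Proof of the blow-up theorem}\label{sec:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Write $m=M(u_0)$, $E=E(u_0)$, $\cV=\cV(u(t))$ and $\cD=\cD(u(t))$.

\step{Step 1. The virial inequality.}
We have $D^2\phi=e^{-|x|^4}(I-4|x|^2x\otimes x)\le(1-\omega)I$. The same formula shows that
\[
|N-\Delta\phi|\lesssim\omega,\qquad|D^4\phi|+|\nabla\phi|^2\lesssim\omega^{1/2},\qquad|D^6\phi|\lesssim1.
\]
Insert these bounds in \eqref{eq:virial}, and use $Np+2b=8$, $\|D^2u\|_{L^2}=\|\Delta u\|_{L^2}$ and \eqref{eq:grad}. After Young's inequality we obtain
\begin{equation}\label{eq:vir1}
\cV'\le16E-6\cD+C_Nm+C_{N,b}\int\omega|x|^{-b}|u|^q.
\end{equation}

\step{Step 2. Absorption of the nonlinear error.}
We claim that the last term of \eqref{eq:vir1} is at most $2\cD+C$, where $C$ depends only on $N,b,m,\Gamma$. If $b>0$, this follows from \eqref{eq:GN} with $\delta=\frac12$ and Young's inequality.

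If $b=0$, uniqueness shows that $|u(t)|$ is $\Gamma$-invariant. Fix an integer $k\le k(\Gamma)$ with $m\le c_Nk$. Each unit vector has $k$ distinct images under $\Gamma$, and the same $k$ group elements separate all nearby vectors. By compactness of the sphere, there is $\delta=\delta(\Gamma,k)$ such that every ball $B(x,\delta|x|)$ has $k$ disjoint images. Thus $m_\delta(u(t))\le m/k\le c_N$. The claim follows from \eqref{eq:GN} if $c_N$ is small enough.

\step{Step 3. The Riccati inequality.}
By Cauchy--Schwarz and \eqref{eq:grad},
\[
\cV^4\lesssim m^2\Bigl(\int\omega^{1/2}|\nabla u|^2\Bigr)^2\lesssim m^3(\cD+m).
\]
Therefore $\cV'\le16E+C_0-c\cV^4$, where $c,C_0>0$ depend only on $N,b,m,\Gamma$. Scaling preserves the hypotheses, the mass and the product $(T_++T_-)|E|$. We may thus assume that $16E=-C_0-c$. Then $\cV'\le-c(1+\cV^4)$ on $(-T_-,T_+)$, whence
\[
T_++T_-\le\frac1c\int_\R\frac{dy}{1+y^4}.\qedhere
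\]
\end{proof}

\section{Ground states and their oscillating tails}\label{sec:ground}

From now on $b=0$ and $N\in\{1,2,4\}$, so that $p\ge2$ is an even integer. We write
\[
g(u)=|u|^pu,\qquad\cA=\Delta^2+1,\qquad\ip uw=\re\int u\bar w,\qquad\|u\|^2=\ip{\cA u}{u}.
\]
The momentum is $P(u)=\ip{-i\partial_1u}{u}$. Function spaces are regarded as real vector spaces. Let $X^k$ be the space of complex-valued axial $C^k$ functions with finite norm
\[
\|u\|_{X^k}=\max_{j\le k}\sup_xe^{|x|/2}|D^ju(x)|,
\]
and let $X=X^3\subset H^3$. The sharp rate of decay will be
\[
\rho(x)=(1+|x|)^{-\frac{N-1}2}e^{-|x|/\sqrt2},\qquad\eps=\eps(L):=\rho(Le_1)\quad(L\ge1).
\]

Let $\kappa=e^{i\pi/4}$, and let $R$ be the kernel of $(-\Delta-\kappa^2)^{-1}$. The kernel of $\cA^{-1}$ is $G=\im R$. By the classical Hankel asymptotics, there is $c_0\ne0$ such that
\[
\partial_r^jR(x)=c_0(i\kappa)^jr^{-\frac{N-1}2}e^{i\kappa r}\bigl(1+O(r^{-1})\bigr),\qquad r=|x|\to\infty,\quad j=0,1,
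\]
and all derivatives of $R$ are $O(\rho)$ for $|x|\ge1$. The kernels $R$, $\nabla R$ and $D^jG$ with $j\le3$ are locally integrable, since their symbols have negative order. In particular, convolution with $G$ maps $X^0$ boundedly into $X$.

\begin{lemma}[Far-field estimates]\label{lem:far}
We have
\begin{equation}\label{eq:rho}
\rho(x)\rho(x+Le_1)\lesssim\eps,\qquad(\rho*\rho)(Le_1)\lesssim L\eps.
\end{equation}
If $|f|\le e^{-3|x|/4}$, then $R*f$, $G*f$ and their gradients are $O(\rho)$. Moreover, with $A(f)=\int e^{-i\kappa x_1}f\,dx$,
\begin{equation}\label{eq:far}
\partial_1^j(R*f)(Le_1)=(i\kappa)^j\eps\,e^{iL/\sqrt2}\bigl(c_0A(f)+o(1)\bigr),\qquad j=0,1,
\end{equation}
as $L\to\infty$. These estimates are uniform in $f$.
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:rho} follows from $|x|+|x+Le_1|\ge L$. For the second, let $K>0$ be the kernel of $(-\Delta+\frac12)^{-1}$. Then $\rho\lesssim K$ everywhere and $K\lesssim\rho$ for $|x|\ge1$. The Fourier transform gives $\nabla(K*K)=-xK/2$, so
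\[
(K*K)(Le_1)=\frac12\int_L^\infty rK(re_1)\,dr\lesssim L\eps.
\]
In the convolutions with $f(y)$, the region $|x-y|\le1$ contributes $O(e^{-3|x|/4})$, which is $o(\rho(x))$ because $3/4>1/\sqrt2$. Elsewhere we use
\[
\rho(x-y)\le\rho(x)(1+|y|)^{\frac{N-1}2}e^{|y|/\sqrt2}.
\]
This proves the $O(\rho)$ bounds. Since $|Le_1-y|-L\to-y_1$, dominated convergence gives \eqref{eq:far}.
\end{proof}

Let $C_*$ be the best constant in $\|u\|_{L^q}\le C_*\|u\|$, and set
\[
a=C_*^{-2q/p},\qquad F(u)=\frac12\|u\|^2-a\log\|u\|_{L^q}.
\]
The minimizers of $F$ on $H^2\setminus\{0\}$ are the extremals of this inequality with $\|u\|^2=\|u\|_{L^q}^q=a$. They solve $\cA u=g(u)$ and are the ground states. By scaling they have zero energy, so their mass is $m_*=ap/q$. We shall use the following theorem of Lenzmann and Sok \cite[Section 2 and Appendix]{LS}, valid because $q$ is an even integer:
\begin{quote}
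Ground states exist, and each has the form $e^{i\theta}Q(\cdot-x_0)$, where $\widehat Q$ is radial, nonnegative and nonincreasing.
\end{quote}
Let $\cG$ be the set of ground states $Q$ whose Fourier transforms have these three properties. Its elements are real and radial.

\begin{lemma}[Compactness]\label{lem:compact}
The set $\cG$ is compact in $X$. Its elements satisfy $Q(0)>0$ and $|Q|+|\nabla Q|\lesssim\rho$.
\end{lemma}

\begin{proof}
Since $N\le4$, the set $g(\cG)$ is bounded in $L^1\cap L^2$. Hence $\cG$ is bounded in $H^4$ and $0\le\widehat Q\lesssim(1+|\xi|^4)^{-1}$. By Helly's selection theorem and dominated convergence, $\cG$ is compact in $L^2$, and thus in $H^3$. In particular, $Q(x)\to0$ at infinity uniformly on $\cG$. Also $Q(0)>0$, because $\widehat Q\ge0$ is integrable.

Put $w_n=\min\{e^{|x|/2},n\}$, so that $w_n(x)\le e^{|x-y|/2}w_n(y)$. From $Q=G*g(Q)$ we get
\[
\|w_nQ\|_{L^\infty}\le\|e^{|x|/2}G\|_{L^1}\|w_ng(Q)\|_{L^\infty}\le\tfrac12\|w_nQ\|_{L^\infty}+C.
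\]
Thus $|Q|\lesssim e^{-|x|/2}$ and $|g(Q)|\lesssim e^{-3|x|/2}$. It follows that $g(\cG)$ is compact in $X^0$, so $\cG=G*g(\cG)$ is compact in $X$. The last assertion follows from Lemma~\ref{lem:far}.
\end{proof}

The next result replaces uniqueness of the ground state in our construction.

\begin{proposition}[The phase of the tail]\label{prop:phase}
There are continuous functions $\alpha:\cG\to(0,\infty)$ and $\beta:\cG\to\R$ such that
\[
c_0A(g(Q))^2=\alpha(Q)e^{i\beta(Q)}.
\]
\end{proposition}

\begin{proof}
The function $Q\mapsto A(g(Q))$ is continuous. We show that it does not vanish and that it has a continuous argument. Radial functions are written as functions of $r$.

\step{Step 1. The amplitude does not vanish.}
Let $y=r^{(N-1)/2}(R*g(Q))$. Then $\im y=r^{(N-1)/2}Q$, and
\[
y''+\kappa^2y=\frac{(N-1)(N-3)}{4r^2}\,y-Q^p\im y=O(r^{-2}|y|).
\]
Suppose that $A(g(Q))=0$. By \eqref{eq:far}, both $y$ and $y'$ are $o(e^{-r/\sqrt2})$. Two integrations by parts then give
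\[
y(r)=\int_r^\infty\frac{\sin\kappa(s-r)}{\kappa}\,(y''+\kappa^2y)(s)\,ds.
\]
Since $|\sin\kappa(s-r)|\le e^{(s-r)/\sqrt2}$, the finite quantity $y_*(r)=\sup_{s\ge r}e^{s/\sqrt2}|y(s)|$ satisfies $y_*(r)\le Cr^{-1}y_*(r)$. So $y$ vanishes for large $r$. Uniqueness for the differential equation gives $y\equiv0$, contradicting $Q\ne0$.

\step{Step 2. The profile has no double zero.}
Suppose that $Q(r_0)=Q'(r_0)=0$. Then $r_0>0$, and the functions $Q_1=Q\mathbf 1_{r<r_0}$ and $Q_2=Q\mathbf 1_{r>r_0}$ belong to $H^2$. The first is nonzero because $Q(0)>0$. The second is nonzero by Step 1 and \eqref{eq:far}. Testing the equation with $Q_j$ gives
\[
\|Q_j\|^2=\|Q_j\|_{L^q}^q\le C_*^q\|Q_j\|^q,
\]
so $\|Q_j\|^2\ge a$. This contradicts $\|Q_1\|^2+\|Q_2\|^2=a$.

\step{Step 3. Lifting the argument.}
By Step 2, the continuous function
\[
\zeta(Q,r)=(1+i)Q(r)+\sqrt2\,Q'(r)
\]
has no zero on $\cG\times[0,\infty)$. At $r=0$ its argument is $\pi/4$ for every $Q$. By homotopy lifting, $\zeta$ has a continuous argument on $\cG\times[0,\infty)$. Now $(1+i)\im z+\sqrt2\im(i\kappa z)=z$ for all $z\in\mathbb C$, so \eqref{eq:far} gives
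\[
\zeta(Q,L)=\eps\,e^{iL/\sqrt2}c_0A(g(Q))(1+o(1))
\]
uniformly on $\cG$. Fixing $L$ large, we obtain a continuous argument for $A(g(Q))$.
\end{proof}

\begin{lemma}[Interaction integrals]\label{lem:interaction}
For $Q\in\cG$ let $h(L)=(Q*g(Q))(Le_1)$, $\alpha=\alpha(Q)$ and $\sigma=L/\sqrt2+\beta(Q)$. Uniformly on $\cG$, as $L\to\infty$,
\begin{gather*}
h(L)=\alpha\eps(\sin\sigma+o(1)),\qquad\sqrt2\,h'(L)=\alpha\eps(\cos\sigma-\sin\sigma+o(1)),\\
\partial_1(Q*Q)(Le_1)=\tfrac14\alpha L\eps(\cos\sigma+o(1)).
\end{gather*}
\end{lemma}

\begin{proof}
Let $f=g(Q)*g(Q)$. Then $|f|\lesssim e^{-|x|}$ and $c_0A(f)=\alpha e^{i\beta(Q)}$. Since $Q*g(Q)=\im(R*f)$, the first two formulas follow from \eqref{eq:far}. The Fourier transform gives
\[
G*G=\tfrac12G-\tfrac12\re(R*R),\qquad\partial_1(R*R)=-\tfrac12x_1R.
\]
As $Q*Q=G*G*f$, we find
\[
\partial_1(Q*Q)=\tfrac14x_1\re(R*f)-\tfrac14\re\bigl(R*(x_1f)\bigr)+\tfrac12\partial_1G*f.
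\]
At $Le_1$ the last two terms are $O(\eps)$, and \eqref{eq:far} evaluates the first.
\end{proof}

The last integral will give the momentum of a pair. It gains a factor $L$, and its leading term does not vanish at the zeros of $h$.

\section{The two-bump reduction}\label{sec:reduction}

Fix a nonzero real radial $\chi\in C_c^\infty$ with $\widehat\chi\ge0$. As $\widehat\chi$ is analytic, it is positive almost everywhere. Hence, uniformly on $\cG$,
\begin{equation}\label{eq:chi}
\ip Q\chi\gtrsim1,\qquad\ip{\partial_1Q}{\partial_1\chi}\gtrsim1.
\end{equation}
We have $Q^p\lesssim e^{-|x|}$, and $H^2$ embeds compactly in $L^2(e^{-|x|}dx)$. We can therefore choose a finite-dimensional space $Z_0$ of real axial test functions, containing $\chi$ and $\partial_1\chi$, such that
\begin{equation}\label{eq:Z}
(p+1)\int Q^pw^2\le\tfrac12\|w\|^2
\end{equation}
for all $Q\in\cG$ and all real axial $w\in H^2$ orthogonal to $Z_0$ in $L^2$. Let $Z=Z_0\oplus\R i\chi$, with any norm $|\cdot|$, and let $\Pi$ be the $L^2$-orthogonal projection onto $Z$. Define a smooth map from $(X\setminus\{0\})\times Z$ to $X\times Z$ by
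\[
\cF(\psi,z)=\Bigl(\psi-G*\bigl(a\|\psi\|_{L^q}^{-q}g(\psi)+z\bigr),\ \Pi\psi\Bigr).
\]
Its first component vanishes exactly when $F'(\psi)=z$.

\begin{lemma}[Invertibility]\label{lem:inv}
For $Q\in\cG$, the derivative $D\cF(Q,0)$ is invertible, with uniformly bounded inverse.
\end{lemma}

\begin{proof}
Multiplication by $Q^p$ is compact from $X$ to $X^0$. So $D\cF(Q,0)$ is a compact perturbation of the identity. As $\cG$ is compact, it suffices to prove injectivity.

If $(w,z)$ lies in the kernel, then $F''(Q)w=z$ and $\Pi w=0$. Writing $w=w_1+iw_2$ with $w_1,w_2$ real, we get
\[
0=\ip{F''(Q)w}{w}=B_+(w_1)+B_-(w_2),
\]
where
\[
B_+(f)=\|f\|^2-(p+1)\int Q^pf^2+\frac qa\ip{g(Q)}{f}^2,\qquad B_-(f)=\|f\|^2-\int Q^pf^2.
\]
By \eqref{eq:Z}, $B_+(w_1)\ge\frac12\|w_1\|^2$. Decompose $w_2=sQ+f$ with $\ip{g(Q)}f=0$. Minimality of $Q$ gives $B_+(f)\ge0$. Using also $\cA Q=g(Q)$, we find
\[
B_-(w_2)=B_-(f)\ge\frac p{p+1}\|f\|^2.
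\]
Thus $w_1=f=0$. Finally $\ip{w_2}\chi=0$ and \eqref{eq:chi} give $s=0$. So $w=0$ and $z=0$.
\end{proof}

Distances to $\cG$ are measured in $X$. For small $\delta_0>0$, define
\[
\Sigma=\bigl\{Y\in X\text{ real}:\ \dist(Y,\cG)<\delta_0,\ z_Y:=F'(Y)\in Z_0,\ \ip Y{\partial_1\chi}=0\bigr\},
\]
and let $\Sigma_\delta=\{Y\in\Sigma:\dist(Y,\cG)\le\delta\}$. Note that $\cG\subset\Sigma$.

\begin{lemma}[The manifold of profiles]\label{lem:sigma}
If $\delta_0$ is small, then $\Sigma$ is a smooth finite-dimensional manifold with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Pi$ maps $T_Y\Sigma$ isomorphically onto $Z_0\cap(\partial_1\chi)^\perp$, with uniformly bounded inverse.
\item $|z_Y|\lesssim\dist(Y,\cG)$ and $|Y|\lesssim\rho$ on $\Sigma$, and $\Sigma_\delta$ is compact for small $\delta$.
\item $F>\min F$ on $\Sigma\setminus\cG$.
\end{enumerate}
\end{lemma}

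\begin{proof}
Comparing the equations for $Y$ and $Q\in\cG$ gives $\|G*z_Y\|_X\lesssim\|Y-Q\|_X$. This bounds $z_Y$, because $Z$ is finite-dimensional. Lemma~\ref{lem:far} then gives $|Y|\lesssim\rho$. The restriction of $\cF$ to real $\psi$ and $z\in Z_0$ is a local diffeomorphism near each $(Q,0)$, by Lemma~\ref{lem:inv}. Under it, $\Sigma$ corresponds locally to $\{0\}\times(Z_0\cap(\partial_1\chi)^\perp)$. So $\Sigma$ is a manifold satisfying (a). Since $\Sigma$ is locally compact and $\cG$ is compact, (b) follows.

If (c) failed for arbitrarily small $\delta_0$, there would be real axial ground states $Y_n\notin\cG$, orthogonal to $\partial_1\chi$, with $Y_n\to Q\in\cG$. Write $Y_n=\pm Q_n(\cdot-x_n)$ with $Q_n\in\cG$. A nonzero $L^2$ function has at most one center of radial symmetry. Together with Lemma~\ref{lem:compact}, this shows that $x_n=s_ne_1$, $s_n\to0$, $Q_n\to Q$, and that the sign is eventually $+$. Then
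\[
0=\ip{Q_n(\cdot-s_ne_1)}{\partial_1\chi}=-s_n\bigl(\ip{\partial_1Q}{\partial_1\chi}+o(1)\bigr).
\]
By \eqref{eq:chi}, $s_n=0$ for large $n$, a contradiction.
\end{proof}

Given a distance $L$ and a phase $\theta$, define the second bump by
\[
\psi^\sharp(x)=e^{-i\theta}\,\overline{\psi(-x-Le_1)}.
\]
The map $\sharp$ is an involution which preserves $\ip\cdot\cdot$ and commutes with $\cA$, $i\partial_1$ and $g$. Since $g$ is a homogeneous polynomial of odd degree, we can write
\[
g(\psi+\varphi)=g(\psi)+g(\varphi)+I(\psi,\varphi)+I(\varphi,\psi),
\]
where $I(\psi,\varphi)$ collects the mixed monomials of higher degree in $(\psi,\bar\psi)$ than in $(\varphi,\bar\varphi)$. For bounded arguments,
\begin{equation}\label{eq:I}
|I(\psi,\varphi)|\lesssim|\psi|^2|\varphi|,\qquad|I(\psi,\varphi)-g'(\psi)\varphi|\lesssim|\psi|^3|\varphi|^2.
\end{equation}
For $Y\in\Sigma$, we seek $(\psi,z)\in X\times Z$ satisfying
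\begin{equation}\label{eq:psi}
\cA\psi+iv\partial_1\psi-\mu\bigl(g(\psi)+I(\psi,\psi^\sharp)\bigr)=z,\qquad\Pi\psi=\Pi Y,
\end{equation}
where $U=\psi+\psi^\sharp$ and $\mu=2a\|U\|_{L^q}^{-q}$. Adding to the first equation its image under $\sharp$ gives
\begin{equation}\label{eq:U}
\cA U+iv\partial_1U-\mu g(U)=z+z^\sharp.
\end{equation}

\begin{proposition}[Reduction]\label{prop:reduction}
Let $\delta_0$ be small. For $Y\in\Sigma$, $\theta\in\R$, $L$ large and $|v|$ small, problem \eqref{eq:psi} has a solution $(\psi,z)$ which is $C^1$ in $(Y,L,\theta,v)$ and satisfies, uniformly,
\begin{equation}\label{eq:est}
\begin{gathered}
\|\psi-Y\|_X+|z-z_Y|\lesssim\eps+|v|,\\
\|\partial_L\psi\|_X+\|\partial_\theta\psi\|_X\lesssim e^{-L/2},\qquad\|\partial_Y\psi\|_{T_Y\Sigma\to X}\lesssim1.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The problem reads $\cF(\psi,z)-(G*\mathcal E(\psi),0)=(0,\Pi Y)$, with
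\[
\mathcal E(\psi)=-iv\partial_1\psi+\bigl(\mu-a\|\psi\|_{L^q}^{-q}\bigr)g(\psi)+\mu I(\psi,\psi^\sharp).
\]
The map $(\psi,L,\theta)\mapsto\psi^\sharp$ is $C^1$ from $X\times\R^2$ to both $X^0$ and $H^2$. So $\mathcal E$ is $C^1$ in all variables, with values in $X^0$. Each monomial of $I(\psi,\psi^\sharp)$ and of $|U|^q-|\psi|^q-|\psi^\sharp|^q$ contains a factor from each bump, and
\[
e^{-|x|/2}e^{-|x+Le_1|/2}\le e^{-L/2}.
\]
The product of the remaining factors is bounded in $X^0$ in the first case and in $L^1$ in the second. Hence, on a fixed neighborhood of $\cG$, $\mathcal E$ and $\partial_\psi\mathcal E$ are $O(e^{-L/2}+|v|)$, while $\partial_L\mathcal E$ and $\partial_\theta\mathcal E$ are $O(e^{-L/2})$. At $\psi=Y$ we may use $|Y|\lesssim\rho$ and \eqref{eq:rho} instead, which gives $\|\mathcal E(Y)\|_{X^0}\lesssim\eps+|v|$.

We have $\cF(Y,z_Y)=(0,\Pi Y)$, and $D^2\cF$ is bounded near $\cG\times\{0\}$. By Lemma~\ref{lem:inv}, the contraction principle applies on a ball of fixed radius about $(Y,z_Y)$. It gives the solution and the first bound. The implicit function theorem gives the others.
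\end{proof}

Define the reduced functional
\[
\Phi_v(Y,L,\theta)=\frac14\bigl(\|U\|^2-vP(U)\bigr)-\frac aq\log\Bigl(\frac12\|U\|_{L^q}^q\Bigr).
\]
It is $C^1$ in $(Y,L,\theta,v)$. Let $\dot\psi$ be the derivative of $\psi$ along a tangent vector $(\dot Y,\dot L,\dot\theta)$. The corresponding derivative of $U$ is
\[
\dot U=\dot\psi+\bigl(\dot\psi+i\dot\theta\psi-\dot L\partial_1\psi\bigr)^\sharp.
\]
By \eqref{eq:U}, the derivative of $\Phi_v$ is $\frac12\ip{z+z^\sharp}{\dot U}$. That is,
\begin{equation}\label{eq:dPhi}
\dot\Phi_v=\ip z{\tau+\tau^\sharp},\qquad\tau=\dot\psi+\tfrac12i\dot\theta\psi-\tfrac12\dot L\partial_1\psi.
\end{equation}

\begin{lemma}[Critical points are solutions]\label{lem:crit}
If $\delta$, $|v|$ and $1/L$ are small enough, then $z=0$ at every critical point of $\Phi_v$ with $Y\in\Sigma_\delta$.
\end{lemma}

\begin{proof}
Choose $Q\in\cG$ with $\|Y-Q\|_X\le\delta$. We have $\Pi\dot\psi=\Pi\dot Y$ and $|\Pi\tau^\sharp|\lesssim e^{-L/2}\|\tau\|_{X^0}$. By \eqref{eq:est}, the linear map $(\dot Y,\dot L,\dot\theta)\mapsto\Pi(\tau+\tau^\sharp)$ differs by $O(\delta+|v|+e^{-L/2})$ from
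\[
(\dot Y,\dot L,\dot\theta)\mapsto\Pi\bigl(\dot Y+\tfrac12i\dot\theta Q-\tfrac12\dot L\partial_1Q\bigr).
\]
By Lemma~\ref{lem:sigma}(a) and \eqref{eq:chi}, the latter is an isomorphism onto $Z$ with uniformly bounded inverse. So the former is onto $Z$, and \eqref{eq:dPhi} forces $z=0$.
\end{proof}

\section{Traveling waves of negative energy}\label{sec:wave}

We first expand the reduced problem at $v=0$. Let $Y\in\Sigma$ and $Q\in\cG$ satisfy $\|Y-Q\|_X\le\delta$, and let $\alpha,\sigma,h$ be as in Lemma~\ref{lem:interaction}. The symbol $\err$ stands for any quantity bounded by $C\delta+o(1)$ as $L\to\infty$, uniformly in $Y,Q,\theta$, with $C$ independent of $\delta$.

\begin{proposition}[Expansions]\label{prop:expansion}
For $v=0$, we have $\Phi_0=F(Y)+o(1)$ and
\begin{align}
\partial_\theta\Phi_0&=\tfrac12\alpha\eps\,(\sin\theta\sin\sigma+\err),\label{eq:dtheta}\\
\sqrt2\,\partial_L\Phi_0&=-\tfrac12\alpha\eps\,\bigl(\cos\theta\,(\cos\sigma-\sin\sigma)+\err\bigr),\label{eq:dL}\\
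P(U)&=-\tfrac12\alpha L\eps\,(\sin\theta\cos\sigma+\err).\label{eq:P}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:est}, $\|U\|^2=2\|Y\|^2+o(1)$ and $\|U\|_{L^q}^q=2\|Y\|_{L^q}^q+o(1)$. This proves the first assertion, and shows that $\mu=1+\err$.

\step{Step 1. Sharp decay.}
We have
\[
\psi-Q=G*\bigl(\mu g(\psi)-g(Q)+\mu I(\psi,\psi^\sharp)+z\bigr).
\]
Here $|z|\lesssim\delta+\eps$, and by \eqref{eq:I},
\[
|I(\psi,\psi^\sharp)|\lesssim e^{-|x|}e^{-|x+Le_1|/2}\le e^{-L/4}e^{-3|x|/4}.
\]
So the whole source is bounded by $\err\,e^{-3|x|/4}$. Lemma~\ref{lem:far} gives
\begin{equation}\label{eq:sharp}
|\psi-Q|+|\nabla(\psi-Q)|\le\err\rho,\qquad|\psi|+|\nabla\psi|\lesssim\rho.
\end{equation}

\step{Step 2. The derivatives of $\Phi_0$.}
Apply \eqref{eq:dPhi} to the directions $\partial_\theta$ and $\partial_L$, for which $\Pi\dot\psi=0$. The elements of $Z$ are supported in a fixed ball, on which \eqref{eq:est} and \eqref{eq:sharp} give $|\tau^\sharp|\lesssim e^{-L}+\eps\lesssim\eps$. Therefore
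\[
\partial_\theta\Phi_0=\tfrac12\ip z{i\psi}+\err\eps,\qquad\partial_L\Phi_0=-\tfrac12\ip z{\partial_1\psi}+\err\eps.
\]
Now pair \eqref{eq:psi} with $i\psi$ and with $\partial_1\psi$. The terms $\cA\psi$ and $g(\psi)$ contribute nothing, by phase and translation invariance. The real-linear map $g'(\psi)$ is symmetric, and it sends $i\psi$ to $ig(\psi)$ and $\partial_1\psi$ to $\partial_1g(\psi)$. Using \eqref{eq:I}, \eqref{eq:rho} and \eqref{eq:sharp}, we obtain
\begin{align*}
\ip z{i\psi}&=-\mu\ip{\psi^\sharp}{ig(\psi)}+O(\eps^2)=-\ip{Q^\sharp}{ig(Q)}+\err\eps,\\
\ip z{\partial_1\psi}&=-\mu\ip{\psi^\sharp}{\partial_1g(\psi)}+O(\eps^2)=-\ip{Q^\sharp}{\partial_1g(Q)}+\err\eps.
\end{align*}
Since $Q^\sharp=e^{-i\theta}Q(\cdot+Le_1)$, the main terms equal $h(L)\sin\theta$ and $h'(L)\cos\theta$ respectively. Lemma~\ref{lem:interaction} yields \eqref{eq:dtheta} and \eqref{eq:dL}.

\step{Step 3. The momentum.}
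We have $P(U)=2P(\psi)+2\ip{-i\partial_1\psi}{\psi^\sharp}$. As $Y$ is real, $P(Y)=0$, so $P(\psi)=O(\eps)$ by \eqref{eq:est}. By \eqref{eq:sharp} and the convolution bound in \eqref{eq:rho},
\[
\ip{-i\partial_1\psi}{\psi^\sharp}=\ip{-i\partial_1Q}{Q^\sharp}+\err L\eps=-\sin\theta\;\partial_1(Q*Q)(Le_1)+\err L\eps.
\]
Lemma~\ref{lem:interaction} now gives \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
We look for a critical point of $\Phi_v$ near $\theta=\pi/2$ and $\sigma\in2\pi\mathbb Z$.

\step{Step 1. Choice of the parameters.}
Let $r>0$ be small. By Proposition~\ref{prop:phase}, Tietze's theorem and smoothing, there is a smooth $\tilde\beta:\Sigma\to\R$ with $|\tilde\beta-\beta|\le r^2$ on $\cG$. Choose $\delta\le r^2$ so small that $\Sigma_\delta$ is compact and that $|\tilde\beta(Y)-\beta(Q)|\le2r^2$ whenever $\|Y-Q\|_X\le\delta$. For a large integer $n$, introduce coordinates $(Y,\xi,\eta)$ by
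\[
L=\sqrt2\bigl(2\pi n+\xi+\eta-\tilde\beta(Y)\bigr),\qquad\theta=\frac\pi2+\xi-\eta,
\]
and consider the compact set $\Omega=\Sigma_\delta\times[-r,r]^2$. On $\Omega$ we have $\sigma=2\pi n+\xi+\eta+O(r^2)$. Also $\partial_\xi=\sqrt2\,\partial_L+\partial_\theta$ and $\partial_\eta=\sqrt2\,\partial_L-\partial_\theta$. For large $n$, Proposition~\ref{prop:expansion} therefore gives
\begin{gather*}
\partial_\xi\Phi_0=\alpha\eps\bigl(\xi+O(r^2)\bigr),\qquad\partial_\eta\Phi_0=\alpha\eps\bigl(-\eta+O(r^2)\bigr),\\
P(U)=-\tfrac12\alpha L\eps\bigl(1+O(r^2)\bigr).
\end{gather*}
Moreover $\mu^{2/p}M(U)=2m_*+O(r^2)$. All implied constants are independent of $r$.

Fix $Q_0\in\cG$, and let $\ell=\{(Q_0,0,\eta):|\eta|\le r\}$. We fix $r$ small, then $\tilde\beta$ and $\delta$ as above, and then $n$ large. For $v=0$ the following statements then hold on $\Omega$:
\begin{enumerate}[label=(\arabic*)]
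\item $\xi\,\partial_\xi\Phi_v>0$ where $|\xi|=r$, and $\eta\,\partial_\eta\Phi_v<0$ where $|\eta|=r$;
\item $\Phi_v>\max_\ell\Phi_v$ where $\dist(Y,\cG)=\delta$;
\item $P(U)<0$ and $\mu^{2/p}M(U)<m$.
\end{enumerate}
Here (2) follows from $\Phi_0=F(Y)+o(1)$ and Lemma~\ref{lem:sigma}(c). These are strict inequalities on compact sets, so they persist for small $v>0$. Fix such a $v$.

\step{Step 2. Existence of a critical point.}
We use Wa\.zewski's retraction argument. Suppose that $\Phi_v$ has no critical point in $\Omega$. At each point of $\Omega$ choose a direction in which $\Phi_v$ strictly decreases. By (1), on the sides of the square we may take
\[
-\mathbf 1_{|\xi|=r}\,\xi\,\partial_\xi+\mathbf 1_{|\eta|=r}\,\eta\,\partial_\eta.
\]
A partition of unity produces a smooth vector field near $\Omega$ along which $\Phi_v$ decreases at a uniform rate in $\Omega$. It points strictly inward on $|\xi|=r$ and strictly outward on $|\eta|=r$.

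Every trajectory starting on $\ell$ must leave $\Omega$. It cannot reach $|\xi|=r$, and by (2) it cannot reach $\dist(Y,\cG)=\delta$. So it exits transversally through $\eta=r$ or $\eta=-r$. The two alternatives split $\ell$ into disjoint relatively open sets, each containing an endpoint. This is impossible, since $\ell$ is connected.

\step{Step 3. The sign of the energy.}
At the critical point, $z=0$ by Lemma~\ref{lem:crit}. By \eqref{eq:U}, the axial function $W=\mu^{1/p}U$ solves
\[
\Delta^2W+W+iv\partial_1W=|W|^pW,
\]
which says that $e^{it}W(x-vte_1)$ solves \eqref{eq:nls}. From $W=G*(g(W)-iv\partial_1W)$ and induction, every derivative of $W$ is $O(e^{-|x|/2})$. Finally, $W$ is a critical point of $E+\frac12M-\frac v2P$. Differentiating this functional along $\lambda^{N/2}W(\lambda\,\cdot)$ at $\lambda=1$ gives
\begin{equation}\label{eq:pohozaev}
8E(W)=vP(W).
\end{equation}
By (3), $E(W)<0$ and $M(W)<m$.
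\end{proof}

\section{Symmetric multi-solitons}\label{sec:multi}

For the second-order equation, multi-solitons with excited profiles were constructed in \cite{CLC,LLT} when the relative speeds are large. Like \cite{LLT}, we solve a fixed-point problem from $t=\infty$. Our waves are slow, so we replace the high-speed assumption by a Fredholm argument.

Let $\{n_1,\dots,n_k\}$ be an orbit of $\Gamma$ on the unit sphere, with $k=k(\Gamma)$. Take $W,v$ from the proof of Theorem~\ref{thm:wave} with $kM(W)<m$. Choose $O_j\in O(N)$ with $O_je_1=n_j$, and put
\[
S_j(t,x)=W(O_j^{-1}x-vte_1),\qquad S=\sum_jS_j,\qquad V_j=g'(S_j).
\]
Since $W$ is axial, $S_j$ does not depend on the choice of $O_j$, and $\Gamma$ permutes the $S_j$. The function $e^{it}(S+w)$ solves the equation in \eqref{eq:nls} if and only if
\begin{equation}\label{eq:w}
\begin{gathered}
(i\partial_t-\cA)w=-\sum_jV_jw-\mathcal R(w),\\
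\mathcal R(w):=g(S+w)-\sum_jg(S_j)-\sum_jV_jw.
\end{gathered}
\end{equation}
The waves decay exponentially and separate linearly in time, and $H^3$ is an algebra. Hence there is $\gamma_0>0$ such that, for $t\ge0$ and $w,w'$ bounded in $H^3$,
\begin{equation}\label{eq:R}
\begin{gathered}
\|\mathcal R(0)\|_{H^3}\lesssim e^{-\gamma_0t},\\
\|\mathcal R(w)-\mathcal R(w')\|_{H^3}\lesssim\bigl(e^{-\gamma_0t}+\|w\|_{H^3}+\|w'\|_{H^3}\bigr)\|w-w'\|_{H^3}.
\end{gathered}
\end{equation}
For $\gamma>0$ let $\cX=\{f:e^{\gamma t}f\in L^2(\R;H^3)\}$, and define
\[
\cT f(t)=-i\int_0^\infty e^{is\cA}f(t+s)\,ds,\qquad K_j=V_j\cT.
\]
Then $\cT$ is bounded on $\cX$ and $(i\partial_t-\cA)\cT f=-f$. Moreover $\cT f\in C(\R;H^3)$, with
\begin{equation}\label{eq:T}
\|\cT f(t)\|_{H^3}\le(2\gamma)^{-1/2}e^{-\gamma t}\|f\|_\cX.
\end{equation}

\begin{lemma}[Linear estimates]\label{lem:linear}
For all $\gamma>0$ outside a countable set, each $I-K_j$ is invertible on $\cX$. For $l\ne j$, we have $\|\mathbf 1_{t\ge T}K_lK_j\|_{\cX\to\cX}\to0$ as $T\to\infty$.
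\end{lemma}

\begin{proof}
We use the following bound for a Schwartz function $V$ and a Fourier multiplier $\nu$:
\begin{equation}\label{eq:schur}
\|V\nu(-i\nabla)\|_{H^3\to H^3}^2\le C_V\sup_{\xi_0}\int_{|\xi-\xi_0|\le1}|\nu(\xi)|^2\,d\xi.
\end{equation}
Indeed, after conjugation by $(1-\Delta)^{3/2}$, the operator has a Fourier kernel bounded by $V_*(\xi-\xi')|\nu(\xi')|$ with $V_*$ rapidly decreasing. Then \eqref{eq:schur} follows from $(V_**|\nu f|)^2\le(V_**|\nu|^2)(V_**|f|^2)$.

\step{Step 1. One wave.}
After a rotation, assume that $n_j=e_1$. In the frame moving with $S_j$, the potential $V_j$ is independent of time and $\cA$ is replaced by $\cA_v=\cA+iv\partial_1$. Complexify $K_j$ by treating $f$ and $\bar f$ as independent. Multiply by $e^{\gamma t}$ and take the Fourier transform in $t$. Then $K_j$ becomes multiplication, on the line $\re\lambda=\gamma$, by
\[
\mathbf K(\lambda)=\mathbf V\begin{pmatrix}(\cA_v+i\lambda)^{-1}&0\\0&(\cA_{-v}-i\lambda)^{-1}\end{pmatrix},
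\]
where $\mathbf V$ is a matrix of Schwartz functions. On $\re\lambda>0$ this is a holomorphic family of compact operators on $H^3\times H^3$, of norm $O(1/\re\lambda)$. By the analytic Fredholm theorem, $I-\mathbf K(\lambda)$ is invertible outside a discrete set.

We claim that $\|\mathbf K(\lambda)\|\to0$ as $y=|\im\lambda|\to\infty$ with $\re\lambda=\gamma$ fixed. The symbols of the two resolvents are bounded by $1/\gamma$. For fixed $\Lambda$ and large $y$, they are at most $1/\Lambda$ outside a shell $|\xi|=y^{1/4}+O(y^{-1/2})$. This shell meets each unit ball in measure $O(y^{-1/2})$, so the claim follows from \eqref{eq:schur}. Thus $(I-\mathbf K(\lambda))^{-1}$ is uniformly bounded on every line $\re\lambda=\gamma$ that avoids the discrete set. Plancherel's theorem gives the first assertion.

\step{Step 2. Two waves.}
Let $P_\Lambda$ be a smooth radial Fourier cutoff to $|\xi|\lesssim\Lambda$. By compactness of $\mathbf K(\lambda)$ and the claim in Step 1, $\mathbf K(\lambda)(1-P_\Lambda)\to0$ as $\Lambda\to\infty$, uniformly on $\re\lambda=\gamma$. Hence $K_l(1-P_\Lambda)\to0$ in operator norm on $\cX$. For fixed $\Lambda$,
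\[
\|\mathbf 1_{t\ge T}K_lP_\Lambda V_j\|_{\cX\to\cX}\le\int_0^\infty e^{-\gamma s}\sup_{t\ge T}\bigl\|V_l(t)\,ie^{is\cA}P_\Lambda V_j(t+s)\bigr\|_{H^3\to H^3}\,ds.
\]
For each $s$, the operator $e^{is\cA}P_\Lambda$ is convolution with a Schwartz function, and the distance between the centers $vtn_l$ and $v(t+s)n_j$ tends to infinity with $t$. So the supremum, which is uniformly bounded, tends to zero as $T\to\infty$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Fix $\gamma\in(0,\gamma_0)$ as in Lemma~\ref{lem:linear}, and set
\[
\mathcal B=I+\sum_jK_j(I-K_j)^{-1},\qquad\mathcal C=\sum_{l\ne j}K_lK_j(I-K_j)^{-1}.
\]
Expanding the product gives $(I-\sum_jK_j)\mathcal B=I-\mathcal C$. By Lemma~\ref{lem:linear}, \eqref{eq:R} and \eqref{eq:T}, the map
\[
f\longmapsto\mathbf 1_{t\ge T}\bigl(\mathcal Cf+\mathcal R(\cT\mathcal Bf)\bigr)
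\]
is a contraction of the closed unit ball of $\cX$ when $T$ is large. It commutes with the action of $\Gamma$, so its fixed point $f$ is $\Gamma$-invariant.

Let $w=\cT\mathcal Bf$. For $t\ge T$ we have
\[
\mathcal Bf-\sum_jV_jw=f-\mathcal Cf=\mathcal R(w),
\]
which is \eqref{eq:w}. Hence $u=e^{it}(S+w)\in C([T,\infty);H^3)$ is a bounded $\Gamma$-invariant solution. By \eqref{eq:T}, $\|w(t)\|_{H^3}\to0$. Letting $t\to\infty$ in the conservation laws, we obtain
\[
E(u)=kE(W)<0,\qquad M(u)=kM(W)<m.
\]
The datum $u_0=u(T)$ has the required properties.
\end{proof}

\end{document}
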